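# An elementary proof that perfectly spanning unimodular eigenvectors imply frequent hypercyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grivaux proved that an operator on a separable complex Banach space is frequently hypercyclic if its unimodular eigenvectors are perfectly spanning. The known proofs construct an invariant measure and then apply the pointwise ergodic theorem. We give a short direct construction of a frequently hypercyclic vector. It uses no measure theory, no ergodic theorem, no Baire category and no rational independence of eigenvalues.

## 1. Introduction

Let $T$ be a bounded operator on a separable complex Banach space $X$, and let $\mathbb T$ be the unit circle. For $x\in X$ and $U\subset X$ put

$$d(x,U)=\liminf_{N\to\infty}\frac1N\,\#\{0\le n<N:\ T^nx\in U\}.$$

The operator $T$ is *frequently hypercyclic* if some $x\in X$ satisfies $d(x,U)>0$ for every nonempty open set $U$.

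**Theorem** (Grivaux [4]). *Suppose that*

> **(P)** *for every countable set $D\subset\mathbb T$, the eigenvectors of $T$ with eigenvalues in $\mathbb T\setminus D$ span a dense subspace of $X$.*

*Then $T$ is frequently hypercyclic.*

In [4, Theorem 1.4] the hypothesis is that the unimodular eigenvectors are *perfectly spanning*. This means that there is a continuous probability measure $\sigma$ on $\mathbb T$ such that, whenever $\sigma(A)=1$, the eigenvectors with eigenvalues in $A$ span a dense subspace. Countable sets are $\sigma$-null, so this hypothesis implies (P). The statement above therefore gives Grivaux's theorem at full strength. The two hypotheses are in fact equivalent [4, Theorem 4.1], but we do not use this.

### Previous proofs

Bayart and Grivaux proved that perfect spanning implies frequent hypercyclicity on Hilbert spaces [1]. They extended this to Banach spaces under extra assumptions on the geometry of the space or the regularity of the eigenvector fields [2]. We know of three proofs of the general case.

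1. **Grivaux [4]** builds continuous eigenvector fields on Cantor sets and selects rationally independent eigenvalues. She then constructs a random Steinhaus series that is almost surely hypercyclic. This uses Kronecker's theorem, and the earlier theorems that $T$ is hypercyclic and satisfies the Hypercyclicity Criterion.

2. **Bayart and Matheron [3]** prove more, on all separable complex Fréchet spaces: $T$ is weakly mixing for a Gaussian measure of full support. They use the theory of Gaussian measures and $\gamma$-radonifying operators.

3. **Grivaux and Matheron [5, Theorem 1.16(b)]** give the simplest proof we know. They apply the Baire category theorem to the closure of the set of Steinhaus measures in the Prokhorov topology. Using independent eigenvalues, they show that a generic measure in this space is carried by the hypercyclic vectors.

In all three, the frequently hypercyclic vector comes from Birkhoff's pointwise ergodic theorem.

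### What is new

The contribution is the proof in Section 2, which works with vectors throughout and never constructs a measure. Its only tools are compactness of a finite product of circles, the geometric series, the Cauchy–Schwarz inequality and completeness of $X$. It quotes no result from linear dynamics, not even that $T$ is hypercyclic.

The new step is Lemma 4. Let $x$ be a finite sum of unimodular eigenvectors and let $U$ be a nonempty open set. We choose another such sum $y$, whose orbit is small on average, with $x+y\in U$. For every $n$, the orbit of $T^n(x+y)$ visits $U$ with bounded gaps. For a suitable $n$, this vector is close to $x$ in the norm

$$\sup_{N\ge1}\frac1N\sum_{j=0}^{N-1}\|T^j(\cdot)\|,$$

which controls both convergence in $X$ and frequencies of visits. We repeat this for countably many sets $U$ and pass to the limit.

Section 3, which is not needed for the Theorem, gives two by-products. The proof works without local convexity, and it also yields an ergodic measure of full support.

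### Borrowed ideas

Three ideas come from [4]:

- discarding countably many eigenvalues by means of a countable base;
- replacing an eigenvector by an average of nearby eigenvectors;
- using return times with bounded gaps to protect earlier stages of a construction.

Lemma 3 is the simplest case of the rising sun argument of F. Riesz [8], known in dynamics as Pliss's lemma [7]. The method of successive corrections is in the spirit of the frequent hypercyclicity criterion of Grivaux, Matheron and Menet [6], which applies to operators with a dense set of periodic vectors. Everything needed for the Theorem is proved below.

## 2. The proof

Assume (P). Let $E$ be the linear span of the eigenvectors of $T$ with eigenvalues in $\mathbb T$. Then $T(E)\subset E$, and every vector of $E$ has a bounded orbit. For $x\in X$ define

$$A_N(x)=\frac1N\sum_{n=0}^{N-1}\|T^nx\|,\qquad M(x)=\limsup_{N\to\infty}A_N(x),\qquad S(x)=\sup_{N\ge1}A_N(x).$$

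Both $M$ and $S$ are finite seminorms on $E$. On $X$ they may take the value $+\infty$. We have

$$\|x\|\le S(x),\qquad S(T^jx)\le\|T\|^jS(x),\qquad S\Big(\sum_k z_k\Big)\le\sum_kS(z_k). \tag{1}$$

The last inequality holds for every series that converges in $X$, because each $A_N$ is a continuous seminorm on $X$.

**Lemma 1** (Returns have bounded gaps). *Let $x\in E$ and $\varepsilon>0$. There is an integer $L\ge0$ such that, for every integer $m\ge0$, some integer $n\in[m,m+L]$ satisfies $S(T^nx-x)<\varepsilon$.*

*Proof.* Write $x=v_1+\dots+v_r$ with $Tv_i=\lambda_iv_i$ and $\lambda_i\in\mathbb T$. The points $(\lambda_1^pv_1,\dots,\lambda_r^pv_r)$, $p\ge0$, lie in the compact set $\mathbb Tv_1\times\dots\times\mathbb Tv_r$, so they form a totally bounded set. Hence there is $L$ such that for every $p\ge0$ some $q\in\{0,\dots,L\}$ satisfies

$$\sum_{i=1}^r\|(\lambda_i^p-\lambda_i^q)v_i\|<\varepsilon .$$

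Take $p=m+L$ and $n=p-q$. Then $n\in[m,m+L]$ and

$$S(T^nx-x)\le\sum_{i=1}^r\|(\lambda_i^n-1)v_i\|=\sum_{i=1}^r\|(\lambda_i^p-\lambda_i^q)v_i\|<\varepsilon.\qquad\square$$

**Lemma 2** (Vectors of small mean are dense). *For every $\delta>0$, the set $\{y\in E: M(y)<\delta\}$ is dense in $X$.*

*Proof.* The function

$$\rho(v)=\inf_{y\in E}\big(\|v-y\|+M(y)\big)$$

is a seminorm on $X$ with $\rho(v)\le\|v\|$, so its kernel is a closed subspace. It suffices to show that this kernel is $X$.

Fix a countable base of open sets of $X$. For $B$ in the base, let $\Lambda(B)$ be the set of $\lambda\in\mathbb T$ that have an eigenvector in $B$. Let $D$ be the union of those sets $\Lambda(B)$ that are finite. Then $D$ is countable. By (P), it suffices to prove that $\rho(v)=0$ for every eigenvector $v$ with eigenvalue in $\mathbb T\setminus D$.

By the definition of $D$, the set $\Lambda(B)$ is infinite for every basic neighbourhood $B$ of such a $v$. So for each $k\ge1$ there are eigenvectors $v_1,\dots,v_k$ with distinct eigenvalues $\lambda_1,\dots,\lambda_k\in\mathbb T$ and $\|v_i-v\|<1/k$. Put

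$$y=\frac1k\sum_{i=1}^kv_i,\qquad c_n=\frac1k\sum_{i=1}^k\lambda_i^n .$$

Then $c_0=1$ and

$$\|T^ny-c_nv\|=\Big\|\frac1k\sum_{i=1}^k\lambda_i^n(v_i-v)\Big\|<\frac1k\qquad(n\ge0). \tag{2}$$

Since the $\lambda_i$ are distinct, summing geometric series gives

$$\frac1N\sum_{n=0}^{N-1}|c_n|^2=\frac1{k^2}\sum_{i,j=1}^k\frac1N\sum_{n=0}^{N-1}(\lambda_i\overline{\lambda_j})^n\ \xrightarrow[N\to\infty]{}\ \frac1k . \tag{3}$$

By (2), (3) and the Cauchy–Schwarz inequality, $\|v-y\|<1/k$ and $M(y)\le 1/k+\|v\|/\sqrt k$. Letting $k\to\infty$ gives $\rho(v)=0$. $\square$

**Lemma 3** (A good starting time). *If $M(y)<\delta$, then $S(T^my)\le\delta$ for some $m\ge0$.*

*Proof.* The sums $s_p=\sum_{0\le n<p}(\|T^ny\|-\delta)$, $p\ge0$, tend to $-\infty$. They therefore attain their maximum at some $p=m$. For every $N\ge1$,

$$N\big(A_N(T^my)-\delta\big)=s_{m+N}-s_m\le0.\qquad\square$$

**Lemma 4** (The inductive step). *Let $x\in E$, let $U\subset X$ be nonempty and open, and let $\varepsilon>0$. There is $x'\in E$ with $S(x'-x)<2\varepsilon$ and $d(x',U)>0$.*

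*Proof.* Take $L$ from Lemma 1 for $x$ and $\varepsilon$. Put $\delta=\varepsilon/(1+\|T\|)^L$. By (1),

$$S(z)\le\delta\quad\Longrightarrow\quad S(T^jz)\le\varepsilon\ \text{ for }0\le j\le L. \tag{4}$$

Now choose, in this order:

- $y\in E$ with $x+y\in U$ and $M(y)<\delta$, by Lemma 2;
- $m\ge0$ with $S(T^my)\le\delta$, by Lemma 3;
- $n\in[m,m+L]$ with $S(T^nx-x)<\varepsilon$, by the choice of $L$.

Let $x'=T^n(x+y)\in E$. By (4),

$$S(x'-x)\le S(T^nx-x)+S\big(T^{n-m}(T^my)\big)<2\varepsilon .$$

Since $x+y\in E\cap U$ and $\|\cdot\|\le S$, Lemma 1 shows that the orbit of $x+y$ returns to $U$ with bounded gaps. The orbit of $x'$ is a tail of this orbit, so $d(x',U)>0$. $\square$

**Proof of the Theorem.** Let $B(a_k,r_k)$, $k\ge1$, list the open balls with positive rational radius and centre in a fixed countable dense set. Every nonempty open set contains some $B(a_k,2r_k)$.

Put $x_0=0$. By Lemma 4, choose $x_1,x_2,\ldots\in E$ successively so that

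$$S(x_k-x_{k-1})\le2^{-k}\min\{1,\,r_1d_1,\dots,r_{k-1}d_{k-1}\},\qquad d_k:=d\big(x_k,B(a_k,r_k)\big)>0. \tag{5}$$

By (1), the sequence $(x_k)$ converges in $X$ to some $x$, and for each $k\ge1$

$$S(x-x_k)\le\sum_{j>k}S(x_j-x_{j-1})\le\sum_{j>k}2^{-j}r_kd_k\le\frac{r_kd_k}2 . \tag{6}$$

So, for every $N$, at most $Nd_k/2$ of the integers $0\le n<N$ satisfy $\|T^nx-T^nx_k\|\ge r_k$. For each of the other integers $n$, if $T^nx_k\in B(a_k,r_k)$ then $T^nx\in B(a_k,2r_k)$. Therefore

$$d\big(x,B(a_k,2r_k)\big)\ge d_k-\frac{d_k}2>0\qquad\text{for every }k\ge1,$$

and $x$ is a frequently hypercyclic vector for $T$. $\blacksquare$

## 3. Complements

### 3.1. The hypothesis actually used

Condition (P) enters only in Lemma 2. There it supplies a set of vectors with dense span, each of which has eigenvectors for infinitely many unimodular eigenvalues in every neighbourhood. The hypotheses of Theorems 2.3 and 4.2 of [4] supply such a set directly. The same proof thus gives frequent hypercyclicity in those two theorems as well.

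### 3.2. Local convexity is not needed

The results of [3, 4, 5] quoted above are stated for Banach or Fréchet spaces. An *F-space* is a complete metrizable topological vector space, not necessarily locally convex.

**Proposition 5.** *A continuous operator on a separable complex F-space that satisfies (P) is frequently hypercyclic.*

*Proof.* Give $X$ a complete F-norm $\|\cdot\|\le1$ that defines its topology. It is subadditive and satisfies $\|tx\|\le\|x\|$ for $|t|\le1$, with equality for $|t|=1$. Define $A_N$, $M$ and $S$ as before. The first and third inequalities of (1), Lemmas 1 and 3, and the final limit argument are unchanged. Two places need adjustment.

*Lemma 2.* The function $\rho$ is subadditive and satisfies $\rho(tv)\le\rho(v)\le\|v\|$ for $|t|\le1$. So its kernel is still a closed subspace. Choose the $v_i$ with $\|v_i-v\|<1/k^2$. Then (2) follows from subadditivity. By (3), the set of $n$ with $|c_n|>k^{-1/4}$ has upper density at most $k^{-1/2}$. Hence

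$$M(y)\le k^{-1}+\|k^{-1/4}v\|+k^{-1/2},$$

and the right side tends to $0$ as $k\to\infty$.

*Implication (4).* By continuity there is $\eta>0$ such that $\|z\|<\eta$ implies $\|T^jz\|\le\varepsilon/2$ for $0\le j\le L$. Since $\|\cdot\|\le1$, it follows that $\|T^jz\|\le\varepsilon/2+\|z\|/\eta$ for all $z\in X$ and $0\le j\le L$. Averaging along orbits gives $S(T^jz)\le\varepsilon/2+S(z)/\eta$. So (4) holds with $\delta=\varepsilon\eta/2$. $\square$

### 3.3. Recovering an ergodic measure

The proofs in [3] and [5] also give an ergodic measure of full support. One can be read off from our construction as well, although we do not recover the Gaussian and weak mixing conclusions of [3] or the genericity statement of [5].

We use one classical fact [9]. Let $G$ be a compact metrizable abelian group with Haar probability measure $\nu$, and let $g\in G$ generate a dense subgroup. Then the rotation $h\mapsto gh$ is ergodic, and $\frac1N\sum_{n=0}^{N-1}\delta_{g^n}\to\nu$ weakly.

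**Proposition 6.** *Under the hypotheses of the Theorem, $T$ has an ergodic invariant probability measure $\mu$ of full support such that $(X,\mu,T)$ is a factor of a rotation of a compact abelian group.*

*Proof.* Take the vectors $x_k$ from (5). There is a countable family $(\lambda_i)_{i\in I}$ in $\mathbb T$ such that each $x_k$ is a finite sum $\sum_iv_{k,i}$ with $Tv_{k,i}=\lambda_iv_{k,i}$. Let $G$ be the closed subgroup of $\mathbb T^I$ generated by $g=(\lambda_i)_{i\in I}$. The continuous maps

$$F_k:G\to X,\qquad F_k(h)=\sum_ih_iv_{k,i},$$

satisfy $F_k(gh)=TF_k(h)$ and $F_k(g^n)=T^nx_k$. Weak convergence gives

$$\int_G\|F_k-F_{k-1}\|\,d\nu=M(x_k-x_{k-1})\le S(x_k-x_{k-1}).$$

By (5) and (6), the $F_k$ converge almost everywhere to a measurable map $F$ with $F(gh)=TF(h)$ almost everywhere and $\int_G\|F-F_k\|\,d\nu\le r_kd_k/2$. The image measure $\mu=F_*\nu$ is therefore invariant and ergodic.

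By weak convergence again, the closed set $\{h:\|F_k(h)-a_k\|\le r_k\}$ has measure at least $d_k$. By Markov's inequality, the set $\{h:\|F(h)-F_k(h)\|\ge r_k\}$ has measure at most $d_k/2$. Thus $\mu(B(a_k,2r_k))\ge d_k/2>0$ for every $k$, and $\mu$ has full support. $\square$

## References

Theorem numbers refer to the arXiv versions.

[1] F. Bayart and S. Grivaux, *Frequently hypercyclic operators*, Trans. Amer. Math. Soc. 358 (2006), 5083–5117.

[2] F. Bayart and S. Grivaux, *Invariant Gaussian measures for operators on Banach spaces and linear dynamics*, Proc. London Math. Soc. 94 (2007), 181–210.

[3] F. Bayart and É. Matheron, *Mixing operators and small subsets of the circle*, J. Reine Angew. Math. 715 (2016), 75–123. arXiv:1112.1289.

[4] S. Grivaux, *A new class of frequently hypercyclic operators*, Indiana Univ. Math. J. 60 (2011), 1177–1201. arXiv:1001.2026.

[5] S. Grivaux and É. Matheron, *Invariant measures for frequently hypercyclic operators*, Adv. Math. 265 (2014), 371–427. arXiv:1403.4555.

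[6] S. Grivaux, É. Matheron and Q. Menet, *Linear dynamical systems on Hilbert spaces: typical properties and explicit examples*, Mem. Amer. Math. Soc. 269 (2021), no. 1315. arXiv:1703.01854.

[7] V. A. Pliss, *On a conjecture of Smale*, Differ. Uravn. 8 (1972), 268–282.

[8] F. Riesz, *Sur un théorème de maximum de MM. Hardy et Littlewood*, J. London Math. Soc. 7 (1932), 10–13.

[9] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
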